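\documentclass[12pt]{article}

\usepackage[top=2.5cm, bottom=3cm, left=3cm, right=3cm]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\inpr}[2]{\langle{#1,#2}\rangle}

\title{Spectral idempotents and the convergence of\\ matrix flows to normal matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Izumi introduced a family of isospectral matrix flows, containing the Aluthge flow and the Haagerup flow,
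and proved their convergence to normal matrices under several different sets of hypotheses.
We give one short proof that covers all of these cases and needs only their common $C^1$-condition.
It rests on an exact formula for the derivative of $\|E-E^*\|_2^2$, where $E$ is a spectral idempotent
of the solution.
In particular, the flow $dX/dt=[|X|,X]$ always converges, which answers a question of Izumi.
The method also gives a short proof of the Antezana--Pujals--Stojanoff theorem.
\end{abstract}

\section{Introduction}
Two well-known procedures move a matrix towards the normal matrices without changing its eigenvalues.
The first is the iteration of the $\lambda$-Aluthge transform
$\Delta_\lambda(T)=|T|^\lambda U|T|^{1-\lambda}$, where $T=U|T|$ is the polar decomposition and $0<\lambda<1$.
Antezana, Pujals and Stojanoff \cite{APS2011} proved, by means of the stable manifold theorem,
that the iterates always converge.
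The second is Haagerup's equation $dX/dt=[[X^*,X],X]$ (see \cite[Section 2]{HS2009}).
For matrices it is the gradient flow of a polynomial, and its convergence can be deduced from this fact
(see \cite{NS2024}).

Izumi \cite{I2026} placed Haagerup's equation and a continuous version of the Aluthge iteration in one family.
Given increasing functions $\varphi_1,\varphi_2$ on an interval $[a,b]\subset[0,\infty)$, he studied
\begin{equation}\label{ODE}
\frac{dX(t)}{dt}=[\varphi(X(t)),X(t)],\quad X(0)=T,
\end{equation}
where $\varphi(X)=\varphi_1(|X|)-\varphi_2(|X^*|)$.
The pair $(\log x,0)$ gives the Aluthge flow, and $(x^2,x^2)$ gives the Haagerup flow.
His convergence theorems for $n$-by-$n$ matrices all assume the condition (C1): the two functions are $C^1$,
and $\varphi_1'+\varphi_2'>0$ except possibly at $0$.
Each of them needs a further hypothesis, namely
\begin{itemize}
\item $T$ is diagonalizable, in which case the convergence is exponential \cite[Theorem 3.7]{I2026};
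\item the functions $\varphi_k(\sqrt{x})$ are of class $C^{n-1}$ \cite[Theorem 3.10]{I2026};
\item these functions have holomorphic extensions satisfying an integrability condition
\cite[Theorem 3.11]{I2026}; or
\item the eigenvalue $0$ has a restricted Jordan structure and the $\varphi_k$ are sufficiently smooth
\cite[Theorem 3.13]{I2026}.
\end{itemize}
The case $\varphi(X)=|X|$ is left open at the end of \cite[Section 3]{I2026}.
Our purpose is to show by an elementary argument that (C1) alone implies convergence to a normal matrix
for every $T$, with an exponential rate if $T$ is diagonalizable (Theorem \ref{main}).

The proofs in \cite{I2026} split the flow into a triangular part and a unitary part, and expand the vector field
around a diagonal matrix.
The extra hypotheses serve to control the remainder of this expansion.
We follow instead a spectral idempotent $E$ of $X(t)$.
Since $E$ commutes with $X(t)$, the derivative of $\|E-E^*\|_2^2$ can be computed exactly from the
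singular value decomposition of $X(t)$, and no expansion is needed.
The formula shows that $E-E^*$ and $dE/dt$ decay exponentially, whatever the Jordan form of $T$ may be.
Hence the spectral idempotents converge, and their limits determine the limit of $X(t)$.

Several ingredients have precedents.
That spectral idempotents approach an orthogonal system quickly, even when the matrices themselves converge slowly,
is an idea of \cite{APS2011}, where it is obtained from stable manifolds.
The separation of fast and slow variables in \cite[Lemma 3.9]{I2026} is in the same spirit.
Norms of polynomials in $T$ are known to decrease under Aluthge transforms \cite{FJKP2003,O2006},
and our use of divided differences is the commutator form of the Daleckii--Krein formula.
What we add is the identity in Lemma \ref{identity} and its use together with Lemma \ref{comparison}.

In Section 2 we show that the solution exists for all time and that its limit points are normal.
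These facts are due to Izumi, and we include short proofs so that nothing from \cite{I2026} has to be assumed.
Section 3 contains the proof of convergence.
The Appendix, on which nothing else depends, applies the method to the iterated Aluthge transforms.

We write $\M_n$ for the complex $n$-by-$n$ matrices, $\sigma(T)$ for the spectrum of $T$, and $\cO(T)$ for its
similarity orbit.
The operator norm is $\|\cdot\|$, and $\|\cdot\|_2$ is the norm of the inner product $\inpr{A}{B}=\Tr(B^*A)$.
The word ``increasing'' is used in the weak sense.

\section{The basic properties of the flow}
We fix $0\leq a<b$, and denote by $\M_n[a,b]$ the compact set of matrices whose singular values lie in $[a,b]$.
The following conditions are those of \cite[Definition 2.1]{I2026}.

\begin{definition}
Let $\varphi=(\varphi_1,\varphi_2)$ be a pair of real functions on $[a,b]$.
\begin{itemize}
\item[(CL)] Both functions are increasing and Lipschitz, and their sum is strictly increasing.
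\item[(C1)] (CL) holds, both functions are $C^1$, and $\varphi_1'+\varphi_2'>0$ on $[a,b]\setminus\{0\}$.
\end{itemize}
\end{definition}

In this section we assume (CL), with a common Lipschitz constant $L$.
We extend $\varphi_1$ and $\varphi_2$ continuously to $[0,\infty)$ by constants on each side of $[a,b]$,
so that $\varphi(X)$ is defined and bounded on all of $\M_n$.
A singular value decomposition of $X$ consists of numbers $s_i\geq0$ and orthonormal bases $\{u_i\}$, $\{v_i\}$
of $\C^n$ with
\begin{equation}\label{SVD}
Xv_i=s_iu_i,\quad X^*u_i=s_iv_i,\quad |X|v_i=s_iv_i,\quad |X^*|u_i=s_iu_i.
\end{equation}

The first lemma is proved in the same way as Klein's trace inequality.

\begin{lemma}\label{trace}
Let $X\in\M_n$, and let $h$ be an increasing $C^1$-function on an interval containing $\sigma(|X|)$.
Then
\[\Tr\bigl(\varphi(X)(h(|X|)-h(|X^*|))\bigr)\geq0.\]
If $X\in\M_n[a,b]$ and equality holds for $h(x)=x^2$, then $X$ is normal.
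\end{lemma}

\begin{proof}
Put $w_{ij}=|\inpr{u_j}{v_i}|^2$.
By Eq.(\ref{SVD}), the trace equals
\[\sum_{i,j}w_{ij}(\varphi_1(s_i)-\varphi_2(s_j))(h(s_i)-h(s_j)).\]
All row and column sums of $(w_{ij})$ are $1$, so $\sum_{i,j}w_{ij}(F(s_i)-F(s_j))=0$ for every function $F$.
Subtracting this for a primitive $F$ of $(\varphi_1-\varphi_2)h'$, we see that the trace is
\[\sum_{i,j}w_{ij}\int_{s_j}^{s_i}
\bigl((\varphi_1(s_i)-\varphi_1(x))+(\varphi_2(x)-\varphi_2(s_j))\bigr)h'(x)\,dx.\]
Each of the two differences is zero or has the sign of $s_i-s_j$, so every integral is non-negative.
If $h(x)=x^2$ and $s_i\neq s_j$ lie in $[a,b]$, the integral is positive, because $\varphi_1$ and $\varphi_2$
are not both constant between $s_i$ and $s_j$.
Thus equality forces $\inpr{[X^*,X]u_j}{v_i}=(s_i^2-s_j^2)\inpr{u_j}{v_i}=0$ for all $i,j$.
\end{proof}

The next statement combines Theorem 2.7, Proposition 2.9 and Theorem 3.2 of \cite{I2026}.
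The arguments for similarity and monotonicity go back to Haagerup \cite[Section 2]{HS2009}.

\begin{proposition}\label{basic}
Assume (CL), and let $T\in\M_n[a,b]$.
Then Eq.(\ref{ODE}) has a unique solution on $[0,\infty)$, and it stays in $\M_n[a,b]\cap\cO(T)$.
Every limit point of $X(t)$ as $t\to\infty$ is normal, and consequently $|X(t)|-|X(t)^*|\to0$.
\end{proposition}

\begin{proof}
If $A,B$ are self-adjoint and $f$ is $L$-Lipschitz on $\R$, then $\|f(A)-f(B)\|_2\leq L\|A-B\|_2$,
because $\inpr{(f(A)-f(B))y}{x}=(f(\alpha)-f(\beta))\inpr{y}{x}$ whenever $Ax=\alpha x$ and $By=\beta y$.
The function $f(x)=\varphi_k(|x|)$ sends $\left(\begin{smallmatrix}0&X^*\\X&0\end{smallmatrix}\right)$ to
$\varphi_k(|X|)\oplus\varphi_k(|X^*|)$, so $\varphi$ is Lipschitz on $\M_n$.
The vector field $[\varphi(X),X]$ is therefore locally Lipschitz with at most linear growth,
and there is a unique global solution $X=X(t)$.
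The solution of the linear equation $G'=\varphi(X)G$, $G(0)=I$, is invertible and satisfies $(G^{-1}XG)'=0$.
Hence $X(t)\in\cO(T)$.

Let $k$ be a non-zero integer, where we allow $k<0$ only if $a>0$; in that case $X(t)$ is invertible.
Lemma \ref{trace} with $h(x)=kx^{2k}$ gives
\begin{align*}
\frac{d}{dt}\Tr|X|^{2k}&=2k\Re\Tr\bigl((X^*X)^{k-1}X^*[\varphi(X),X]\bigr)\\
&=-2k\Tr\bigl(\varphi(X)(|X|^{2k}-|X^*|^{2k})\bigr)\leq0.
\end{align*}
So each singular value $s$ of $X(t)$ satisfies $s^{2k}\leq nb^{2k}$ for $k>0$, and $s^{2k}\leq na^{2k}$
for $k<0$ if $a>0$.
Letting $|k|\to\infty$, we get $X(t)\in\M_n[a,b]$.

The case $k=1$ shows that the non-negative function $\Tr(\varphi(X)[X^*,X])$ of $t$ is integrable on $[0,\infty)$.
It is also Lipschitz, as $X$ and $X'$ are bounded, and so it tends to $0$.
By Lemma \ref{trace}, every limit point is normal.
The last assertion follows by compactness.
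\end{proof}

\section{The convergence theorem}
We begin by measuring how far an idempotent polynomial in $X$ is from being self-adjoint.

\begin{lemma}\label{comparison}
For each polynomial $q$ there is $M>0$ with the following property.
If $\|X\|\leq b$ and $E=q(X)$ is an idempotent, then
\[\|E-E^*\|_2\leq M\|[X^*,E]\|_2.\]
\end{lemma}

\begin{proof}
With respect to the range of $E$ and its orthogonal complement, we have
\[E=\begin{pmatrix}I&W\\0&0\end{pmatrix},\quad
E-E^*=\begin{pmatrix}0&W\\-W^*&0\end{pmatrix},\quad
[E^*,E]=\begin{pmatrix}-WW^*&W\\W^*&W^*W\end{pmatrix}.\]
Thus $\|E-E^*\|_2\leq\|[E^*,E]\|_2$.
Now $E^*$ is a fixed polynomial in $X^*$, and the Leibniz rule gives
$\|[(X^*)^k,E]\|_2\leq kb^{k-1}\|[X^*,E]\|_2$.
\end{proof}

From now on we assume (C1), and $X=X(t)$ is the solution of Eq.(\ref{ODE}) with $T\in\M_n[a,b]$.
The \textit{spectral idempotent} of $T$ for $\mu\in\sigma(T)$ is the projection onto the generalized eigenspace
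of $\mu$ along the other generalized eigenspaces.
It equals $q_\mu(T)$ for a polynomial $q_\mu$ that takes the value $1$ at $\mu$ and $0$ at the other eigenvalues.
Since $X(t)\in\cO(T)$, the corresponding spectral idempotent of $X(t)$ is $E_\mu(t)=q_\mu(X(t))$.
We fix $\mu$ and write
\[E=E_\mu(t),\qquad D=E-E^*,\qquad C=[X^*,E]=[X^*,D],\]
where the last equality holds because $E^*$ commutes with $X^*$.
By the Leibniz rule,
\begin{equation}\label{EODE}
E'=[\varphi(X),E]=[\varphi_1(|X|),E]-[\varphi_2(|X^*|),E].
\end{equation}

For each $t$ we choose a decomposition (\ref{SVD}) of $X(t)$; it will never be differentiated.
We set
\begin{equation}\label{entries}
d_{ij}=\inpr{Dv_j}{v_i},\quad \tilde d_{ij}=\inpr{Du_j}{u_i},\quad
c_{ij}=\inpr{Cu_j}{v_i}=s_i\tilde d_{ij}-s_jd_{ij}.
\end{equation}
Then $\sum|d_{ij}|^2=\sum|\tilde d_{ij}|^2=\|D\|_2^2$ and $\sum|c_{ij}|^2=\|C\|_2^2$.

Let $\varphi_k^{[1]}(x,y)=\int_0^1\varphi_k'(y+\theta(x-y))\,d\theta$ be the divided difference of $\varphi_k$.
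On $[a,b]^2$ we define
\[m_k(x,y)=\frac{\varphi_k^{[1]}(x,y)}{x+y},\qquad m=m_1+m_2,\qquad g(x,y)=x^2(m_1(x,y)-m_2(x,y)),\]
with the convention $m_k(0,0)=0$ when $a=0$.
The functions $m_k$ are symmetric, and
\begin{equation}\label{mk}
\varphi_k(x)-\varphi_k(y)=m_k(x,y)(x^2-y^2),\qquad 0\leq(x+y)m_k(x,y)\leq L.
\end{equation}
By (C1), $m$ is continuous and positive away from the origin.
The function $g$ is continuous on all of $[a,b]^2$, since $|g(x,y)|\leq Lx$.

\begin{lemma}\label{identity}
We have $\|E'\|_2\leq4bL\|D\|_2$ and
\begin{equation}\label{key}
\frac12\frac{d\|D\|_2^2}{dt}
=-\sum_{i,j}m(s_i,s_j)|c_{ij}|^2+\sum_{i,j}g(s_i,s_j)\bigl(|\tilde d_{ij}|^2-|d_{ij}|^2\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Since $E$ commutes with $X$, we have $[X^*X,E]=CX$ and $[XX^*,E]=XC$.
Taking entries, we get
\[(s_i^2-s_j^2)\inpr{Ev_j}{v_i}=s_jc_{ij},\qquad (s_i^2-s_j^2)\inpr{Eu_j}{u_i}=s_ic_{ij}.\]
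We multiply these by $m_1$ and $m_2$ respectively, abbreviating $m_k(s_i,s_j)$ to $m_k$, and obtain
\begin{equation}\label{commutators}
\inpr{[\varphi_1(|X|),E]v_j}{v_i}=m_1s_jc_{ij},\qquad
\inpr{[\varphi_2(|X^*|),E]u_j}{u_i}=m_2s_ic_{ij}.
\end{equation}
With Eq.(\ref{EODE}) and Eq.(\ref{mk}), this gives $\|E'\|_2\leq2L\|C\|_2\leq4bL\|D\|_2$.

As $D^*=-D$, Eq.(\ref{EODE}) and Eq.(\ref{commutators}) also give
\[\frac12\frac{d\|D\|_2^2}{dt}=2\Re\inpr{E'}{D}
=\sum_{i,j}2\Re\Bigl(c_{ij}\,\overline{(m_1s_jd_{ij}-m_2s_i\tilde d_{ij})}\Bigr).\]
To each term we apply the scalar identity
\[2\Re\Bigl((w-z)\overline{(m_1z-m_2w)}\Bigr)=-(m_1+m_2)|w-z|^2+(m_1-m_2)(|w|^2-|z|^2)\]
with $w=s_i\tilde d_{ij}$ and $z=s_jd_{ij}$, so that $w-z=c_{ij}$.
Finally, $|d_{ij}|=|d_{ji}|$ and the $m_k$ are symmetric, so $s_j^2$ may be replaced by $s_i^2$ in
$\sum(m_1-m_2)s_j^2|d_{ij}|^2$.
The result is Eq.(\ref{key}).
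\end{proof}

\begin{theorem}\label{main}
Assume (C1), and let $T\in\M_n[a,b]$.
Then the solution $X(t)$ of Eq.(\ref{ODE}) converges to a normal matrix $N$ as $t\to\infty$,
and its spectral idempotents converge exponentially fast to those of $N$.
If $T$ is diagonalizable, then $N\in\cO(T)$ and $X(t)$ converges exponentially fast.
\end{theorem}

\begin{proof}
We estimate the two sums in Eq.(\ref{key}).
Let $M$ be the constant of Lemma \ref{comparison} for $q_\mu$, and put $\varepsilon=1/(2M)$.
By compactness, there is $\kappa>0$ such that $m(x,y)\geq\kappa$ whenever $x^2+y^2\geq\varepsilon^2$.
If $s_i^2+s_j^2<\varepsilon^2$, then $|c_{ij}|^2\leq\varepsilon^2(|d_{ij}|^2+|\tilde d_{ij}|^2)$
by Eq.(\ref{entries}).
Such pairs contribute at most $2\varepsilon^2\|D\|_2^2\leq\frac12\|C\|_2^2$ to $\sum|c_{ij}|^2$.
Therefore, with $\gamma=\kappa/(4M^2)$,
\[\sum_{i,j}m(s_i,s_j)|c_{ij}|^2\geq\frac{\kappa}{2}\|C\|_2^2\geq2\gamma\|D\|_2^2.\]

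Denote the second sum by $R(g)$.
It is linear in $g$, and $|R(f)|\leq2\|f\|_\infty\|D\|_2^2$ for every $f\in C([a,b]^2)$.
For a monomial, we have
\[R(x^ky^l)=\Tr(D^*|X^*|^kD|X^*|^l)-\Tr(D^*|X|^kD|X|^l),\]
which is bounded in modulus by a constant times $\bigl\||X^*|-|X|\bigr\|\,\|D\|_2^2$.
We choose a polynomial $p$ with $\|g-p\|_\infty\leq\gamma/4$.
Since $|X^*|-|X|\to0$ by Proposition \ref{basic}, we get
$|R(g)|\leq|R(g-p)|+|R(p)|\leq\gamma\|D\|_2^2$ for all large $t$.

Thus $d\|D\|_2^2/dt\leq-2\gamma\|D\|_2^2$ for all large $t$, and $\|D\|_2=O(e^{-\gamma t})$.
By Lemma \ref{identity}, $\|E'\|_2=O(e^{-\gamma t})$ as well.
Hence each $E_\mu(t)$ converges exponentially fast to a matrix $P_\mu$.

Let $N$ be any limit point of $X(t)$.
It is normal, it has the same characteristic polynomial as $T$, and $q_\mu(N)=P_\mu$.
By the spectral theorem, the $P_\mu$ are its spectral projections and $N=\sum_\mu\mu P_\mu$.
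So the bounded curve $X(t)$ has only one limit point, and it converges.
If $T$ is diagonalizable, then $X(t)=\sum_\mu\mu E_\mu(t)$ converges exponentially fast,
and $N$ is similar to $T$ because both are diagonalizable with the same characteristic polynomial.
\end{proof}

\begin{example}
The pair $(x^\alpha,0)$ satisfies (C1) on $[0,b]$ for every $\alpha\geq1$.
Hence the solution of $dX/dt=[|X|^\alpha,X]$ converges to a normal matrix for every initial value.
The case $\alpha=1$ is the one left open in \cite{I2026}.
\end{example}

\begin{example}
If $\varphi_1=\varphi_2$, then $g=0$, and $\|D\|_2$ decreases from the start.
For the Haagerup flow, Eq.(\ref{key}) reads
\[\frac{d\|E-E^*\|_2^2}{dt}=-4\|[X^*,E]\|_2^2.\]
The matrix $X(t)$ itself may converge as slowly as $t^{-1/2}$ when $T$ is not diagonalizable
(see \cite[Example 3.8]{I2026}).
\end{example}

\section{Conclusion}
Under the condition (C1), the convergence of Izumi's flows follows from two facts:
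the limit points are normal, and the spectral idempotents converge exponentially fast.
The second fact comes from a single identity, which does not involve the Jordan form of $T$.
Higher smoothness, analyticity, and restrictions on the eigenvalue $0$ are therefore unnecessary.
We do not know whether convergence holds under (CL) alone.

\appendix
\section{Appendix}
\subsection{Iterated Aluthge transforms}
The following result is \cite[Theorems 4.12 and 6.1]{APS2011}.
We derive it from Lemma \ref{comparison}.
The reduction to invertible matrices is known \cite{AMS2005}.

\begin{proposition}
For $0<\lambda<1$ and $T\in\M_n$, the sequence $X_k=\Delta_\lambda^k(T)$ converges to a normal matrix.
\end{proposition}

\begin{proof}
Both $\Delta_\lambda(T)$ and its adjoint vanish on $\ker T$, and $\Delta_\lambda$ respects orthogonal direct sums.
By induction on $n$, we may thus assume that $T$ is invertible.
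Then $X_{k+1}=|X_k|^\lambda X_k|X_k|^{-\lambda}$.
The definition of $\Delta_\lambda$ shows that $\|X_k\|$ and $\|X_k^{-1}\|$ decrease,
so all $X_k$ lie in one set $\M_n[a,b]$ with $a>0$.

For a polynomial $q$, put $Z_k=q(X_k)$ and $C_k=[X_k^*,Z_k]$.
Take a decomposition (\ref{SVD}) of $X_k$, and set $z_{ij}=\inpr{Z_kv_j}{v_i}$ and $r_{ij}=s_i^2/s_j^2$.
From $Z_{k+1}=|X_k|^\lambda Z_k|X_k|^{-\lambda}$ and $Z_kX_k=X_kZ_k$, we get
\[\inpr{Z_{k+1}v_j}{v_i}=r_{ij}^{\lambda/2}z_{ij},\quad
\inpr{Z_ku_j}{u_i}=r_{ij}^{1/2}z_{ij},\quad
\inpr{C_ku_j}{v_i}=s_j(r_{ij}-1)z_{ij}.\]
The middle formula implies $\sum(r_{ij}-1)|z_{ij}|^2=0$.
On $[a^2/b^2,b^2/a^2]$, the function $1+\lambda(r-1)-r^\lambda$ is at least a positive multiple of $(r-1)^2$
by Taylor's theorem, and $|r^{\lambda/2}-1|\leq|r-1|$.
Hence there is $\kappa>0$, independent of $k$, with
\begin{gather}
\|Z_k\|_2^2-\|Z_{k+1}\|_2^2=\sum_{i,j}\bigl(1+\lambda(r_{ij}-1)-r_{ij}^\lambda\bigr)|z_{ij}|^2
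\geq\kappa\|C_k\|_2^2,\label{drop}\\
\|Z_{k+1}-Z_k\|_2\leq a^{-1}\|C_k\|_2.\label{step}
\end{gather}

For $q(x)=x$, Eq.(\ref{drop}) gives $[X_k^*,X_k]\to0$, so every limit point of $X_k$ is normal.
For $q=q_\mu$, put $D_k=Z_k-Z_k^*$.
As $Z_k$ is an idempotent, $\|D_k\|_2^2=2\|Z_k\|_2^2-2\Tr Z_k$, and $\Tr Z_k$ does not depend on $k$.
Thus Eq.(\ref{drop}) and Lemma \ref{comparison} give
\[\|D_{k+1}\|_2^2\leq(1-2\kappa M^{-2})\|D_k\|_2^2.\]
So $D_k$ and $C_k=[X_k^*,D_k]$ decay geometrically, and $q_\mu(X_k)$ converges by Eq.(\ref{step}).
The last paragraph of the proof of Theorem \ref{main} now shows that $X_k$ has only one limit point.
\end{proof}

\end{document}
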